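\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\def\des{\mathrm{des}}
\def\S{\mathfrak{S}}
\def\R{\mathfrak{R}}
\def\G{\mathcal{G}}
\def\U{\mathcal{U}}
\def\K{\mathcal{K}}

\begin{document}

\title[Descent polynomials of square roots]{On the descent polynomials of square roots of conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Partition the symmetric group according to the cycle type of $\pi^2$. We prove that the descent polynomial of every block is $\gamma$-positive, and that the descent polynomial of the derangements in every block is spiral. In particular, the descent polynomial of the solutions of $\pi^k=1$ is $\gamma$-positive for all even $k$, which extends the Guo--Zeng conjecture on involutions proved by Wang. We also determine all conjugacy classes whose descent polynomial is palindromic, and all those for which it is $\gamma$-positive.
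\end{abstract}

\maketitle

\section{Introduction}

A standard way of proving that a polynomial is unimodal is to expand it in a basis of unimodal polynomials with a common center. A polynomial $p(t)$ is \emph{palindromic of center $d/2$} if $t^dp(1/t)=p(t)$. It then has a unique expansion
$$
p(t)=\sum_{k=0}^{\lfloor d/2\rfloor}\gamma_kt^k(1+t)^{d-2k},
$$
and it is \emph{$\gamma$-positive of center $d/2$} if all $\gamma_k\geq0$. We regard the zero polynomial as $\gamma$-positive of any center. See Athanasiadis~\cite{Ath} for a survey.

Let $\S_n$ be the group of permutations of $[n]=\{1,\ldots,n\}$, and let $\des(\pi)$ be the number of $i\in[n-1]$ with $\pi_i>\pi_{i+1}$. The \emph{descent polynomial} of a set $A\subseteq\S_n$ is $\sum_{\pi\in A}t^{\des(\pi)}$. It is $\gamma$-positive when $A=\S_n$, by Foata and Sch\"utzenberger~\cite{fs}, and more generally when $A$ is invariant under the modified Foata--Strehl action, by Br\"and\'en~\cite{br}.

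Fu, Lin and Zeng~\cite{flz} proved $\gamma$-positivity for separable permutations, which are not invariant under this action, and asked which other subsets of $\S_n$ have this property. They also proved a spiral property for derangements. They conjectured that both descent polynomials are real-rooted. This has since been proved by Alexandersson~\cite{al} for derangements and by Z.~Zhang for separable permutations; see~\cite[Section~1]{al}.

Among sets defined by their cycle structure, the main example is the set of involutions. Its descent polynomial was shown to be palindromic by Strehl~\cite{st} and unimodal by Guo and Zeng~\cite{gz}. Their conjecture that it is $\gamma$-positive was proved by Wang~\cite{wa}. We show that the involutions are one block in a partition of $\S_n$ all of whose blocks have this property. For a partition $\mu$ of $n$, let
$$
\R_\mu:=\{\pi\in\S_n:\pi^2\text{ has cycle type }\mu\},\qquad R_\mu(t):=\sum_{\pi\in\R_\mu}t^{\des(\pi)}.
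$$

\begin{theorem}\label{thm:gamma}
For every partition $\mu$ of $n\geq1$, the polynomial $R_\mu(t)$ is $\gamma$-positive of center $(n-1)/2$. In particular, it is palindromic and unimodal.
\end{theorem}

For instance, the Eulerian polynomial $(1+t)^4+22t(1+t)^2+16t^2$ of $\S_5$ is the sum of
\begin{align*}
R_{11111}(t)&=(1+t)^4+2t(1+t)^2+2t^2, & R_{221}(t)&=6t(1+t)^2+6t^2,\\
R_{311}(t)&=8t(1+t)^2+8t^2, & R_{5}(t)&=6t(1+t)^2.
\end{align*}
The blocks cannot be replaced by conjugacy classes. The classes of types $(6)$ and $(3,3)$ have descent polynomials
\begin{equation}\label{eq:ex}
9t+53t^2+47t^3+11t^4\quad\text{and}\quad3t+15t^2+21t^3+t^4.
\end{equation}
Neither is palindromic, but their sum is $R_{33}(t)=12t(1+t)^3+32t^2(1+t)$.

Theorem~\ref{thm:gamma} settles the question of Fu, Lin and Zeng for sets defined by restricting the cycle lengths.

\begin{corollary}\label{cor:lengths}
For a set $L$ of positive integers, the following are equivalent.
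\begin{itemize}
\item[(a)] For every $n\geq1$, the descent polynomial of the permutations in $\S_n$ with all cycle lengths in $L$ is $\gamma$-positive of center $(n-1)/2$.
\item[(b)] For every odd $i$, we have $i\in L$ if and only if $2i\in L$.
\end{itemize}
In particular, the descent polynomial of $\{\pi\in\S_n:\pi^k=1\}$ is $\gamma$-positive for all $n$ and all even $k$.
\end{corollary}

We call $\sum_{k=0}^{n-1}d_kt^k$ \emph{spiral} if
$$
0\leq d_0\leq d_{n-1}\leq d_1\leq d_{n-2}\leq\cdots\leq d_{\lfloor n/2\rfloor}.
$$
The descent polynomial of the derangements in $\S_n$ is spiral by~\cite[Theorem~1.2]{flz}, where strictness of the inequalities is also determined. Both polynomials in~\eqref{eq:ex} fail to be spiral. However, the same partition as before refines this result too.

\begin{theorem}\label{thm:spiral}
For every partition $\mu$ of $n\geq1$, the descent polynomial of the derangements in $\R_\mu$ is spiral. In particular, it is unimodal with a mode at $\lfloor n/2\rfloor$.
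\end{theorem}

Our last result treats single conjugacy classes. Call a partition \emph{balanced} if its odd parts are distinct and its even parts are divisible by $4$. Gessel and Reutenauer~\cite[Section~4]{gr} showed that classes of balanced type have palindromic descent polynomials.

\begin{theorem}\label{thm:class}
The descent polynomial of the conjugacy class of cycle type $\lambda$ is palindromic if and only if one of the following holds:
\begin{itemize}
\item[(i)] $\lambda$ is balanced;
\item[(ii)] $\lambda=\nu\cup(2,1,1)$, where $\nu$ is a balanced partition, possibly empty, with no part $1$;
\item[(iii)] $\lambda$ is $(1^a)$, $(2^a)$ or $(3,1,1,1)$.
\end{itemize}
All these polynomials are $\gamma$-positive, except exactly when $\lambda=(2^a)$ with $a\in\{2,3,4,5,6,8\}$.
\end{theorem}

\begin{remark}
The cycles of length at most two are handled by the results of~\cite{gz,wa} quoted in Theorem~\ref{thm:known}. The new part is the treatment of longer cycles.

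We multiply order polynomials by one factor at a time, a method that goes back to Brenti~\cite{bre} and is also behind the recurrences in~\cite{gz}. Products of order polynomials are known to preserve $\gamma$-positivity~\cite{bfj}, but this is not enough here, since most of our factors are not $\gamma$-positive. We show that they preserve $\gamma$-positivity when the polynomial they multiply has large enough degree, and we do so by locating their complex zeros. Bounds on complex zeros are used in a related way for zig-zag Eulerian polynomials in~\cite{al}.
\end{remark}

In Section~\ref{sec:order} we factor the order polynomial of $\R_\mu$ and find a recurrence for the factors. Section~\ref{sec:mult} shows that the multipliers in this recurrence preserve both $\gamma$-positivity and the spiral property. Theorems~\ref{thm:gamma} and~\ref{thm:spiral} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:class} in Section~\ref{sec:class}. We end with some remarks and open problems.

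\section{From descent polynomials to order polynomials}\label{sec:order}

For a real polynomial $F(x)$ of degree at most $n$ with $F(0)=0$, put
$$
h_n[F]:=(1-t)^{n+1}\sum_{m\geq1}F(m)t^m.
$$
The map $h_n$ sends $\binom{x+n-k}{n}$ to $t^k$ for $1\leq k\leq n$. Hence it is a linear bijection onto the span of $t,\ldots,t^n$. If $h=h_n[F]$, then
\begin{equation}\label{eq:rules}
h_{n+1}[xF]=t(1-t)h'+(n+1)th,\qquad h_{n+2}[F]=(1-t)^2h.
\end{equation}
The first of these operations sends $t^k$ to $kt^k+(n+1-k)t^{k+1}$.

The \emph{order polynomial} $\Omega_A$ of $A\subseteq\S_n$ is defined by
$$
h_n[\Omega_A]=\sum_{\pi\in A}t^{\des(\pi)+1}.
$$
We write $\Omega_\lambda$ when $A$ is the conjugacy class of cycle type $\lambda$. The \emph{necklace polynomials} are
$$
M_i(x):=\frac1i\sum_{d\mid i}\operatorname{mob}(d)\,x^{i/d},
$$
where $\operatorname{mob}$ is the M\"obius function. We use the following two known results.

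\begin{theorem}[Gessel--Reutenauer~\cite{gr}; see also~\cite{dmp,fu}]\label{thm:gr}
If $\lambda$ has $a_i$ parts equal to $i$, then
\begin{equation}\label{eq:gr}
\Omega_\lambda(x)=\prod_{i\geq1}\binom{M_i(x)+a_i-1}{a_i}.
\end{equation}
\end{theorem}

\begin{theorem}[Strehl~\cite{st}, Guo--Zeng~\cite{gz}, Wang~\cite{wa}]\label{thm:known}
\leavevmode
\begin{itemize}
\item[(a)] The descent polynomial of the involutions in $\S_n$ is $\gamma$-positive of center $(n-1)/2$.
\item[(b)] The descent polynomial of the fixed-point free involutions in $\S_{2a}$ is unimodal and palindromic of center $a$. It is $\gamma$-positive if and only if $a\notin\{2,3,4,5,6,8\}$.
\end{itemize}
\end{theorem}

The last assertion is proved in~\cite{wa} for $a\geq9$, and the cases $a\leq8$ are in~\cite[Table~3]{gz}.

Let $\epsilon_l=1$ if $l$ is odd and $\epsilon_l=0$ if $l$ is even. Comparing the squarefree divisors of $l$ and $2l$ gives
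\begin{equation}\label{eq:double}
2M_{2l}(x)=M_l(x^2)-\epsilon_lM_l(x).
\end{equation}
Thus $M_i$ is an odd polynomial if $i$ is odd and an even polynomial if $4\mid i$, while
\begin{equation}\label{eq:minus}
M_{2i}(-x)=M_{2i}(x)+M_i(x)\qquad\text{for odd $i$}.
\end{equation}
Define polynomials $B_{l,b}(x)$ by
\begin{equation}\label{eq:B}
\sum_{b\geq0}B_{l,b}(x)z^b=(1-z)^{-\epsilon_lM_l(x)}(1-z^2)^{-M_{2l}(x)}.
\end{equation}

\begin{lemma}\label{lem:factor}
If $\mu$ has $b_l$ parts equal to $l$, then
\begin{equation}\label{eq:factor}
\Omega_{\R_\mu}=\prod_{l\geq1}B_{l,b_l}.
\end{equation}
Moreover, $B_{l,0}=1$, $B_{l,1}=\epsilon_lM_l(x)$, and for $b\geq1$
\begin{equation}\label{eq:rec}
(b+1)B_{l,b+1}=\epsilon_lM_l(x)B_{l,b}+\bigl(M_l(x^2)+b-1\bigr)B_{l,b-1}.
\end{equation}
\end{lemma}

\begin{proof}
The square of a cycle of odd length $l$ is an $l$-cycle, and the square of a $2l$-cycle is a product of two $l$-cycles. So a permutation with $a_i$ cycles of length $i$ lies in $\R_\mu$ if and only if $\epsilon_la_l+2a_{2l}=b_l$ for all $l$. Each $a_i$ occurs in exactly one of these equations. Summing~\eqref{eq:gr} over their solutions gives~\eqref{eq:factor}.

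By~\eqref{eq:double}, the logarithmic derivative of~\eqref{eq:B} with respect to $z$ is
$$
\frac{\epsilon_lM_l(x)+M_l(x^2)z}{1-z^2}.
$$
This gives~\eqref{eq:rec}.
\end{proof}

\section{Multipliers of two cones}\label{sec:mult}

\subsection{Quadratic multipliers}
Define polynomials $G_{n,j}$ for $1\leq j\leq(n+1)/2$, and $E_{n,j}$, $O_{n,j}$ for $1\leq j\leq n$, by
\begin{gather*}
h_n[G_{n,j}]=t^j(1+t)^{n+1-2j},\\
h_n[E_{n,j}]=\frac{t^j-t^{n+2-j}}{1-t},\qquad h_n[O_{n,j}]=\frac{t^{j+1}-t^{n+2-j}}{1-t}.
\end{gather*}

\begin{Def}
For $n,s\geq1$, let $\G_n^s$ be the convex cone generated by the $G_{n,j}$ with $s\leq j\leq(n+1)/2$. Let $\U_n^s$ be the convex cone generated by the $E_{n,j}$ with $s\leq j\leq(n+1)/2$ and the $O_{n,j}$ with $s\leq j\leq n/2$. A cone with no generators is $\{0\}$. Both $\G_0^1$ and $\U_0^1$ denote the set of nonnegative constants.
\end{Def}

The descent polynomial of $A\subseteq\S_n$ is $\gamma$-positive of center $(n-1)/2$ if and only if $\Omega_A\in\G_n^1$. The images under $h_n$ of the generators $E_{n,1},O_{n,1},E_{n,2},O_{n,2},\ldots$ are the sums of $t^k$ over the nested intervals
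$$
[1,n]\supset[2,n]\supset[2,n-1]\supset[3,n-1]\supset\cdots.
$$
So the descent polynomial of $A$ is spiral if and only if $\Omega_A\in\U_n^1$.

From now on $\K$ stands for either $\G$ or $\U$, and
$$
u:=x^2,\qquad\kappa_n:=\frac{n+1}4.
$$
Since $h_1[x]=t$, we have $x\K_0^1\subseteq\K_1^1$.

\begin{lemma}\label{lem:quad}
For $n,s\geq1$ we have:
\begin{itemize}
\item[(a)] $x\K_n^s\subseteq\K_{n+1}^s$;
\item[(b)] $(u+c)\K_n^s\subseteq\K_{n+2}^s$ whenever $-s^2\leq c\leq\kappa_n$;
\item[(c)] $(u-s^2)\K_n^s\subseteq\K_{n+2}^{s+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
First let $\K=\G$. Take a generator $G_{n,j}$ and put $r=n+1-2j\geq0$. From~\eqref{eq:rules} we obtain
$$
xG_{n,j}=jG_{n+1,j}+2rG_{n+1,j+1},\qquad G_{n,j}=G_{n+2,j}-4G_{n+2,j+1},
$$
where a term with coefficient zero is omitted. This proves (a). It also gives
\begin{align*}
(u+c)G_{n,j}={}&(j^2+c)G_{n+2,j}+\bigl(n+1+r(4j+1)-4c\bigr)G_{n+2,j+1}\\
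&+4r(r-1)G_{n+2,j+2}.
\end{align*}
All three coefficients are nonnegative for $-j^2\leq c\leq\kappa_n$, and the first vanishes for $c=-j^2$. This proves (b) and (c).

Now let $\K=\U$. Let $X$ be $E$ or $O$, and put $p=n+2-j$ or $p=n+1-j$ respectively. Then $X_{n,j}$ is a generator if $p>j$ and is zero if $p=j$. If $p=j-1$, then $X_{n,j}=-X_{n,j-1}$. For $p\geq j$, the rules~\eqref{eq:rules} give
\begin{align*}
xE_{n,j}&=jE_{n+1,j}+pE_{n+1,j+1},\\
xO_{n,j}&=jO_{n+1,j}+pO_{n+1,j+1}+E_{n+1,j+1},\\
X_{n,j}&=X_{n+2,j}-2X_{n+2,j+1}+X_{n+2,j+2}.
\end{align*}
Suppose that $p>j$. Each polynomial on the right of the first two lines is then a generator or zero, which proves (a). Furthermore,
\begin{align*}
(u+c)X_{n,j}={}&(j^2+c)X_{n+2,j}+(2jp+j+p-2c)X_{n+2,j+1}\\
&+(p^2+c)X_{n+2,j+2}+Y,
\end{align*}
where $Y=0$ if $X=E$, and
$$
Y=jE_{n+2,j+1}+pE_{n+2,j+2}+xE_{n+1,j+1}\in\U_{n+2}^{j+1}
$$
if $X=O$. Let $-j^2\leq c\leq\kappa_n$. Since $j+p\geq n+1$, the three coefficients are nonnegative. This proves (b) and (c) when $p\geq j+2$, because $X_{n+2,j+2}$ is then a generator or zero.

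If $p=j+1$, then $X_{n+2,j+2}=-X_{n+2,j+1}$. The total coefficient of $X_{n+2,j+1}$ becomes $j^2+2j-3c$. In this case $n\leq2j$, so $3c\leq3(2j+1)/4\leq j^2+2j$, as required.
\end{proof}

The next two lemmas build multipliers of higher degree from these.

\begin{lemma}\label{lem:disc}
Let $n,s\geq1$, and let $N$ be a real polynomial of degree $d$ with positive leading coefficient. Suppose that all zeros of $N$ lie in the closed disc with diameter $[-\kappa_n,s^2]$. Then $N(u)\K_n^s\subseteq\K_{n+2d}^s$.
\end{lemma}

\begin{proof}
The disc grows with $n$, so it suffices to treat one irreducible real factor of $N$. A linear factor is covered by Lemma~\ref{lem:quad}(b). For a nonreal zero $z$, write $\kappa=\kappa_n$ and multiply the identity
\begin{equation}\label{eq:interp}
(s^2+\kappa)(u-z)=(s^2-z)(u+\kappa)+(z+\kappa)(u-s^2)
\end{equation}
by its conjugate. This expresses $(s^2+\kappa)^2(u-z)(u-\bar z)$ as a combination of $(u+\kappa)^2$, $(u+\kappa)(u-s^2)$ and $(u-s^2)^2$, with coefficients
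$$
|s^2-z|^2,\qquad2\operatorname{Re}\bigl((s^2-z)(\bar z+\kappa)\bigr),\qquad|z+\kappa|^2.
$$
The middle coefficient is nonnegative exactly when $z$ lies in the disc. Now apply Lemma~\ref{lem:quad}(b) twice.
\end{proof}

We only use this with $s=2$. In that case, if $\varrho\leq\min\{\kappa_n,4\}$, the disc contains every $z$ with $|z|\leq\varrho$.

\begin{lemma}\label{lem:const}
Let $n,l\geq1$ and $\rho_1,\ldots,\rho_l\in[0,4]$, and put $k_e=(n+2e-1)/4$. For $S\subseteq[l]$, let $\sigma_e(S)=9$ if $S$ has an element smaller than $e$, and $\sigma_e(S)=4$ otherwise. Set
$$
w(S):=\prod_{e\in S}(k_e+\rho_e)\prod_{e\in[l]\setminus S}(\sigma_e(S)-\rho_e).
$$
If $0\leq C\leq w(S)$ for every $S$ of odd cardinality, then
$$
\Bigl(C+\prod_{e=1}^l(u-\rho_e)\Bigr)\K_n^2\subseteq\K_{n+2l}^2.
$$
\end{lemma}

\begin{proof}
For $S\subseteq[l]$ let
$$
Q_S:=\prod_{e\in S}\frac{u-\sigma_e(S)}{k_e+\sigma_e(S)}\prod_{e\in[l]\setminus S}\frac{u+k_e}{k_e+\sigma_e(S)}.
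$$
Apply the factors of $Q_S$ to an element of $\K_n^2$ in the order $e=1,\ldots,l$. Each step is allowed by Lemma~\ref{lem:quad}. Indeed $k_e=\kappa_{n+2e-2}$, and a factor $u-9$ occurs only after the factor $u-4$ has raised the upper index to $3$. Hence $Q_S\K_n^2\subseteq\K_{n+2l}^2$.

As in~\eqref{eq:interp}, we have
$$
u-\rho=\frac{(\sigma-\rho)(u+k)+(k+\rho)(u-\sigma)}{k+\sigma},\qquad 1=\frac{(u+k)-(u-\sigma)}{k+\sigma}.
$$
Since $\sigma_e(S)$ depends only on $S\cap[e-1]$, we may use these identities successively for $e=1,\ldots,l$. We get
$$
\prod_{e=1}^l(u-\rho_e)=\sum_Sw(S)Q_S,\qquad1=\sum_S(-1)^{|S|}Q_S.
$$
By assumption $w(S)+(-1)^{|S|}C\geq0$ for all $S$, and the lemma follows.
\end{proof}

\subsection{Necklace polynomials as multipliers}
We now treat the multipliers that occur in~\eqref{eq:rec}.

\begin{lemma}\label{lem:zeros}
Every complex zero $z$ of $M_l$ satisfies $|z|\leq3/2$. If $l$ is odd, then $|z|^2\leq3/2$.
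\end{lemma}

\begin{proof}
If $l$ is $1$ or a prime power, every nonzero zero is a root of unity. Otherwise $l\geq6$. For $|z|>3/2$ we then have
$$
|lM_l(z)-z^l|\leq\sum_{1\leq e\leq l/2}|z|^e<3|z|^{l/2}<|z|^l.
$$
If in addition $l$ is odd, then $l\geq15$, and the exponents in $lM_l(z)-z^l$ are odd and at most $l/3$. For $|z|^2>3/2$ this gives $|lM_l(z)-z^l|<3|z|^{l/3}<|z|^l$.
\end{proof}

\begin{proposition}\label{prop:neck}
Let $l\geq2$ and $n\geq0$.
\begin{itemize}
\item[(a)] If $l$ is odd, then $M_l(x)\K_n^1\subseteq\K_{n+l}^2$.
\item[(b)] We have $M_l(u)\K_n^1\subseteq\K_{n+2l}^2$.
\item[(c)] If $0<lc\leq n$, then $(M_l(u)+c)\K_n^2\subseteq\K_{n+2l}^2$.
\end{itemize}
\end{proposition}

\begin{proof}
We prove (a) and (b) together. Since $M_l(0)=M_l(1)=0$, the multiplier has the form $\frac1lx^\delta(u-1)N(u)$, with $\delta=1$ in (a) and $\delta=2$ in (b). Here $N$ is monic and $|N(0)|=|\operatorname{mob}(l)|\leq1$. By Lemma~\ref{lem:zeros}, its zeros have modulus at most $3/2$.

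By Lemma~\ref{lem:quad}, the factor $x^\delta(u-1)$ sends $\K_n^1$ into $\K_m^2$, where $m=n+\delta+2\geq3$. If $N=1$ we are done. Otherwise $N$ has a zero of modulus at most $1$. Since $\kappa_m\geq1$, Lemma~\ref{lem:disc} applies to the irreducible real factor of $N$ having this zero. After this step the lower index is at least $5$. Since $\kappa_5=3/2$, Lemma~\ref{lem:disc} applies to the rest of $N$.

For (c) we may assume $n\geq3$, since otherwise $\K_n^2=\{0\}$. If $l=2$, then $2(M_2(u)+c)=u(u-1)+2c$. Lemma~\ref{lem:const} applies with $(\rho_1,\rho_2)=(0,1)$ and $C=2c\leq n$, because
$$
w(\{1\})=2(n+1),\qquad w(\{2\})=n+7.
$$

Let $l\geq3$ and write
\begin{equation}\label{eq:split}
l(M_l(u)+c)=P(u)+\tfrac12\bigl(u^{l-1}(u-1)+2lc\bigr),
\end{equation}
where
$$
P(u):=\tfrac12u^{l-1}(u+1)+\bigl(lM_l(u)-u^l\bigr).
$$
We show that each summand in~\eqref{eq:split} sends $\K_n^2$ into $\K_{n+2l}^2$.

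For $|z|>2$ we have $|\frac12z^{l-1}(z+1)|>|z|^{l-2}$. On the other hand, $|lM_l(z)-z^l|$ equals $|z|^{l-2}$ if $l\in\{3,4\}$. For $l\geq5$ it is less than $2|z|^{\lfloor l/2\rfloor}<|z|^{l-2}$. Hence all zeros of $P$ have modulus at most $2$. Moreover $P$ is divisible by $u(u-1)$, and this factor sends $\K_n^2$ into $\K_{n+4}^2$. Since $\kappa_{n+4}\geq2$, Lemma~\ref{lem:disc} applies to the rest of $P$.

For the second summand, use Lemma~\ref{lem:const} with $\rho_1=1$, $\rho_2=\cdots=\rho_l=0$ and $C=2lc\leq2n$. The numbers $k_e+\rho_e$ are
$$
\frac{n+5}4,\quad\frac{n+3}4,\quad\frac{n+5}4,\quad\frac{n+7}4,\quad\ldots,
$$
and $\sigma_e(S)-\rho_e\geq3$. In particular, every factor of $w(S)$ exceeds $1$. If $|S|=1$, then $w(S)\geq9n/4\geq2n$. If $|S|\geq3$, then
$$
w(S)\geq\frac{(n+3)(n+5)^2}{64}=2n+\frac{(n-3)(n^2+16n-25)}{64}\geq2n.
$$
This completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm:gamma} and~\ref{thm:spiral}}\label{sec:proofs}

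Both theorems follow from the next proposition.

\begin{proposition}\label{prop:block}
For $l\geq2$, $b\geq1$ and $n\geq0$, we have $B_{l,b}\K_n^1\subseteq\K_{n+lb}^2$.
\end{proposition}

\begin{proof}
Fix $F\in\K_n^1$ and use induction on $b$. Since
$$
B_{l,1}=\epsilon_lM_l(x),\qquad2B_{l,2}=\epsilon_lM_l(x)^2+M_l(u),
$$
the cases $b=1,2$ follow from Proposition~\ref{prop:neck}(a) and (b).

Let $b\geq2$, and suppose that the claim holds for $b-1$ and $b$. By Proposition~\ref{prop:neck}(a), the polynomial $\epsilon_lM_l(x)B_{l,b}F$ lies in $\K^2_{n+l(b+1)}$. Since $B_{l,b-1}F\in\K^2_{n+l(b-1)}$, Proposition~\ref{prop:neck}(c) applies with $c=b-1$. It shows that $(M_l(u)+b-1)B_{l,b-1}F$ lies in the same cone. By~\eqref{eq:rec}, so does $B_{l,b+1}F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
Let $\mu$ have $b_l$ parts equal to $l$. The factor $B_{1,b_1}$ in~\eqref{eq:factor} is $1$ if $b_1=0$, and otherwise it is the order polynomial of the involutions in $\S_{b_1}$. It lies in $\G^1_{b_1}$ by Theorem~\ref{thm:known}(a). Multiply it by the other factors one at a time. Proposition~\ref{prop:block} with $\K=\G$ gives $\Omega_{\R_\mu}\in\G_n^1$.
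\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spiral}]
If $b_1$ is odd, then $\R_\mu$ contains no derangement. So let $b_1=2a$. As in Lemma~\ref{lem:factor}, the order polynomial of the derangements in $\R_\mu$ is
$$
\binom{M_2(x)+a-1}{a}\prod_{l\geq2}B_{l,b_l}.
$$
The first factor is $1$ if $a=0$, and otherwise it is $\Omega_{(2^a)}$. By Theorem~\ref{thm:known}(b), the latter is a nonnegative combination of $O_{2a,1},\ldots,O_{2a,a}$. So the first factor lies in $\U^1_{2a}$. Proposition~\ref{prop:block} with $\K=\U$ shows that the whole product lies in $\U_n^1$.
\end{proof}

For the remaining proofs we need a standard reciprocity. Suppose that the descent polynomial of $A\subseteq\S_n$ is palindromic of center $(n-1+e)/2$. The identity
$$
(-1)^n\binom{e-x+n-k}{n}=\binom{x+n-(n+1+e-k)}{n}
$$
then shows that
\begin{equation}\label{eq:recip}
\Omega_A(e-x)=(-1)^n\Omega_A(x).
\end{equation}

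\begin{proof}[Proof of Corollary~\ref{cor:lengths}]
If (b) holds, the permutations with all cycle lengths in $L$ form a union of sets $\R_\mu$. So (a) follows from Theorem~\ref{thm:gamma}.

Conversely, by~\eqref{eq:gr} the order polynomials of these sets have the generating function
$$
\Phi(x,z)=\prod_{i\in L}(1-z^i)^{-M_i(x)}.
$$
If (a) holds, then $\Phi(-x,-z)=\Phi(x,z)$ by~\eqref{eq:recip}. Let $\chi$ be the indicator function of $L$. By~\eqref{eq:minus} and the parity of the other $M_i$,
$$
\frac{\Phi(x,z)}{\Phi(-x,-z)}=\prod_{i\text{ odd}}(1-z^{2i})^{(\chi(2i)-\chi(i))M_i(x)}.
$$
This product equals $1$ only if every exponent vanishes, which is (b). Finally, the set of divisors of an even number satisfies (b).
\end{proof}

\section{Palindromic conjugacy classes}\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
We first consider the listed classes. If $\lambda$ is balanced, the square of a permutation of type $\lambda$ has at most one cycle of each odd length. Its cycle type $\mu$ therefore determines $\lambda$. So the class equals $\R_\mu$, and Theorem~\ref{thm:gamma} applies.

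In case (ii), formula~\eqref{eq:gr} gives
$$
\Omega_\lambda=\binom{x+1}2\binom x2\Omega_\nu=\tfrac12M_2(u)\,\Omega_\nu.
$$
So $\gamma$-positivity follows from case (i) and Proposition~\ref{prop:neck}(b). The classes $(1^a)$ and $(3,1,1,1)$ have descent polynomials $1$ and $8t(1+t)^2+8t^2$. The classes $(2^a)$ are covered by Theorem~\ref{thm:known}(b).

Conversely, let $\lambda\neq(1^n)$ be a partition of $n$ with $a_i$ parts equal to $i$. Suppose that its descent polynomial is palindromic of center $(n-1+e)/2$. By~\eqref{eq:recip}, the multiset of zeros of $\Omega_\lambda$ is invariant under $z\mapsto e-z$, so the zeros add up to $ne/2$. The zeros of $M_i+c$ add up to $-c$ if $i=1$, to $1$ if $i=2$, and to $0$ if $i\geq3$. Hence
\begin{equation}\label{eq:center}
ne=2a_2-a_1(a_1-1).
\end{equation}
For $y>0$ we have
$$
iM_i(\exp y)=\sum_{k\geq0}\frac{(iy)^k}{k!}\prod_{\substack{p\mid i\\ p\text{ prime}}}(1-p^{-k})>0.
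$$
So $\Omega_\lambda$ has no real zero greater than $1$. By symmetry, it has none smaller than $e-1$. If $a_1\geq1$, then $1-a_1$ is a zero, and so
\begin{equation}\label{eq:fixed}
a_1\leq2-e.
\end{equation}
We distinguish three cases.

\emph{Case $e>0$.} By~\eqref{eq:center} we have $2a_2\geq n$, so $\lambda=(2^{n/2})$.

\emph{Case $e<0$.} We have $n\geq a_1+2$, and~\eqref{eq:center} gives $a_1(a_1-1)\geq n$. Hence $a_1\geq3$. Combining~\eqref{eq:center} and~\eqref{eq:fixed}, we get
$$
(n-a_1)(a_1-2)\leq a_1-2a_2.
$$
Since $n-a_1\geq2$, this forces $a_2=0$. Then $n-a_1\geq3$, which forces $a_1=3$ and $n=6$. Thus $\lambda=(3,1,1,1)$.

\emph{Case $e=0$.} Let $i\geq3$ be odd. The polynomial $M_i+1$ equals $1$ at $x=-1$ and tends to $-\infty$ as $x\to-\infty$. It therefore has a zero smaller than $-1$, so $a_i\leq1$.

By~\eqref{eq:center} and~\eqref{eq:fixed}, the pair $(a_1,a_2)$ is $(0,0)$, $(1,0)$ or $(2,1)$. Accordingly, the factors with $i\leq2$ in~\eqref{eq:gr} multiply to $1$, $x$ or $x^2(x^2-1)/4$. This product has the same nonzero absolute value at $x=2$ and $x=-2$. The same is true of each factor with $i\geq3$ odd or with $4\mid i$.

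For $i\equiv2\pmod4$, however, \eqref{eq:minus} gives $M_i(-2)>M_i(2)>0$. Since $|\Omega_\lambda(-2)|=\Omega_\lambda(2)$, there is no part $i\geq6$ with $i\equiv2\pmod4$. Hence $\lambda$ is as in (i) or (ii).
\end{proof}

\section{Concluding remarks and open problems}

Theorem~\ref{thm:gamma} writes each $\gamma$-coefficient of the Eulerian polynomial as a sum of nonnegative integers indexed by the cycle types of squares. Equivalently,
$$
\sum_{\pi\in\S_n}f(\pi^2)\,t^{\des(\pi)}
$$
is $\gamma$-positive for every nonnegative class function $f$. For example, the permutations that are not involutions have a $\gamma$-positive descent polynomial.

Unlike the two polynomials of~\cite{flz}, the polynomials in Theorems~\ref{thm:gamma} and~\ref{thm:spiral} need not be real-rooted, or even log-concave. For involutions this is due to Barnabei, Bonetti and Silimbani~\cite{bbs}. The class $(4^a)$ gives an example covered by both theorems. Since $M_4(2),M_4(3),M_4(4)$ equal $3,18,60$, its numbers of permutations with one, two and three descents are polynomials in $a$ of degrees $2$, $17$ and $59$. So log-concavity fails for large $a$.

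Our proof does not give a combinatorial interpretation of the $\gamma$-coefficients. The interpretation by permutations without double descents, valid for $\S_n$ and for separable permutations, already fails for the involutions in $\S_3$. Guo and Zeng~\cite{gz} posed the case $\mu=(1^n)$ of the following problem.

\begin{problem}
Find a combinatorial interpretation of the $\gamma$-coefficients of $R_\mu(t)$ for every $\mu$.
\end{problem}

Dilks conjectured a refinement of Theorem~\ref{thm:known}(a) by the major index; see~\cite[Section~5]{wa}. Theorem~\ref{thm:gamma} suggests asking the same for all blocks.

\begin{problem}
Is $\sum_{\pi\in\R_\mu}t^{\des(\pi)}q^{\mathrm{maj}(\pi)}$ always a linear combination of the polynomials $t^k\prod_{i=k+1}^{n-1-k}(1+tq^i)$, $0\leq k\leq(n-1)/2$, with coefficients in $\mathbb N[q]$?
\end{problem}

\end{document}
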